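\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ay}{\mathcal{A}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\HH}{H\!H}
\newcommand{\NHH}{N\!H\!H}
\newcommand{\fie}{\varphi}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\divi}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Exceptional collections on Kulikov, Beauville and Burniat surfaces\\ without enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
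We give a proof by hand of Coughlan's theorem on exceptional collections of line bundles on surfaces of general type with $p_g=0$ and $K^2=3,4,5,6,8$. Each surface in his families has a collection of maximal length, the subcategory it generates is constant in the family, and the complementary quasiphantom has the Hochschild cohomology of the surface in degrees at most two. Symmetric choices of torsion twists replace the computer search. We also obtain the statement on Hochschild cohomology for $K^2=3$, which Coughlan left open.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The first exceptional collection of maximal length on a surface of general type was found by B\"ohning, Graf von Bothmer and Sosna on the classical Godeaux surface \cite{BBS}. Examples on primary Burniat surfaces \cite{AO} and on Beauville surfaces \cite{GS,L} soon followed. Coughlan \cite{C} then treated the following families together, as abelian covers of weak del Pezzo surfaces:
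\begin{itemize}
\item the Kulikov surfaces, with $K^2=6$;
\item the Beauville surfaces with group $(\ZZ/3)^2$, and with group $(\ZZ/5)^2$, both with $K^2=8$;
\item the five families of Burniat surfaces with $K^2=6$, $5$, $4$ (non-nodal), $4$ (nodal) and $3$.
\end{itemize}
In this article we give a new proof of his main result \cite[Theorem 1.3]{C}.

\begin{thm}\label{thm!main}
Every surface $X$ in one of these families has an exceptional collection of line bundles of maximal length $12-K_X^2$ with the following properties. Write $D^b(X)=\langle\eE,\Ay\rangle$, where $\eE$ is generated by the collection.
\begin{enumerate}
\item[(1)] Up to equivalence, $\eE$ is the same for all surfaces in the family.
\item[(2)] The restriction $\HH^k(X)\to\HH^k(\Ay)$ is bijective for $k\le2$ and injective for $k=3$.
\end{enumerate}
\end{thm}

The statement in \cite{C} is presented as a prototype, for covers satisfying certain assumptions on the branch locus. The list above consists of all the cases claimed there; like \cite{C}, we do not classify the covers satisfying those assumptions. For $K^2=3$, part (2) is left open in \cite{C}, and we know of no later treatment.

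The proof in \cite{C} has three computational steps. It determines the acyclic torsion twists of each relevant line bundle, searches through their combinations, and calculates the table of $\Ext$-groups of a chosen solution. The outcome is printed for the Kulikov surface, and the other families are referred to computer scripts.

Here we write the collections down directly. On the Kulikov surface, we give the six sides of the hexagon of $(-1)$-curves the same torsion twist. A degree count shows that the result is exceptional. It has no $\Ext^1$-groups, unlike the collections enumerated in \cite{C}, so (1) and (2) follow for degree reasons. On the $(\ZZ/5)^2$ Beauville surface and the non-nodal Burniat surface with $K^2=4$, all twists can be taken to be zero in suitable coordinates. The other four Burniat families are covered by a single formula with threefold symmetry. We check it for $K^2=3$, and obtain $K^2=4,5,6$ by deleting line bundles.

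Several ingredients are borrowed. Twisting a numerical collection by torsion comes from \cite{BBS}, and the comparison with a del Pezzo surface from \cite{AO}. Testing effectivity on sums of ramification curves is an idea of \cite{A,C}. Toric systems and their behaviour under blowing up are due to Hille and Perling \cite{HP}, and our numerical type for $K^2=3$ is a three-block collection as in \cite{KN}. The degree argument for formality appears in \cite{AO,GS,C}, and (2) rests on Kuznetsov's theory of heights \cite{K}. The collections on the Beauville surfaces are those of Lee \cite{L} and Galkin--Shinder \cite{GS}; we include short proofs.

Section \ref{sec!prelim} contains what we need about abelian covers. In Section \ref{sec!coll} we construct the collections on Kulikov and Beauville surfaces, and in Section \ref{sec!heights} we prove (1) and (2) for them. Section \ref{sec!burniat} deals with the Burniat surfaces. The ground field is $\CC$.

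\begin{rmk}
Since $\dim\HH_*(X)=12-K_X^2$, additivity shows that this length is maximal and that $\HH_*(\Ay)=0$. The finiteness of $K_0(\Ay)$, which is also part of the term \emph{quasiphantom}, follows from Bloch's conjecture. That is known for these surfaces \cite{IM,CC,Ki}, and is not used below.
\end{rmk}

\section{Preliminaries}\label{sec!prelim}

Each of our surfaces $X$ is minimal of general type with $p_g=q=0$. It comes with a Galois cover $\fie\colon X\to Y$ of a weak del Pezzo surface, with group $G=(\ZZ/n)^2$, where $n=2$, $3$ or $5$. Let $\Delta_i$ be the branch curves, $g_i\in G$ their local monodromies, and $D_i=\frac1n\fie^*\Delta_i$. We work in the free abelian group $\Lambda$ on the $D_i$, which is the same throughout a family. The \emph{class} of $D=\sum k_iD_i$ is
\[[D]=\textstyle\sum k_i\Delta_i\in\Pic Y,\qquad\text{so that}\quad D\cdot D'=[D]\cdot[D'].\]
In all cases the $\Delta_i$ generate $\Pic Y$, and $(n-1)\sum\Delta_i\sim-(n+1)K_Y$. By the Hurwitz formula, there are elements of $\Lambda$ of class $-K_Y$ with all coefficients $\equiv-1\bmod n$, and any such element $K$ is a canonical divisor. The \emph{degree} of $D$ is $K\cdot D$. We call $D$ \emph{effective} if $h^0(D)\ne0$, and \emph{acyclic} if $H^*(D)=0$. A \emph{line} is a $(-1)$-curve on $Y$.

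\begin{dfn}
The \emph{remainders} of $D=\sum k_iD_i$ are the $n^2$ divisors $S=\sum r_iD_i$ with $0\le r_i<n$ and $r_i\equiv k_i+\chi(g_i)\bmod n$, one for each $\chi\in\Hom(G,\ZZ/n)$. A \emph{twist} is a homomorphism $t$ from $\Lambda$ to an $\FF_n$-vector space which kills $K$ and every $\sum\chi(g_i)D_i$. Thus $t(S)=t(D)$ for each remainder $S$ of $D$.
\end{dfn}

The next lemma is the usual eigensheaf decomposition (cf.~\cite{Pa}, \cite[Section 2]{C}).

\begin{lemma}\label{lem!push}
We have $\fie_*\Oh_X(D)=\bigoplus_S\Oh_Y(M_S)$, where $S$ runs over the remainders of $D$ and $nM_S=[D]-[S]$. Each summand is included by pulling back and multiplying by the equation of $S$.
\end{lemma}
\begin{proof}
By Kummer theory, $\CC(X)=\bigoplus_\chi\CC(Y)u_\chi$, where $\divi u_\chi$ is $G$-invariant and has coefficient $\equiv\chi(g_i)$ along $D_i$. Hence $D+\divi u_\chi=S+\fie^*M_S$ for a divisor $M_S$ on $Y$. It has the stated class because $u_\chi^n\in\CC(Y)$. As $0\le r_i<n$, a function $fu_\chi$ is a local section of $\Oh_X(D)$ exactly when $\divi f+M_S\ge0$.
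\end{proof}

\begin{lemma}\label{lem!const}
For $D\in\Lambda$, the numbers $h^k(D)$ are constant in each family.
\end{lemma}
\begin{proof}
By Lemma \ref{lem!push}, Serre duality and Riemann--Roch, it is enough to consider $h^0(Y,M)$ for a fixed class $M$. The surface $Y$ varies only in Burniat families, and there the classes of its negative curves are constant (Section \ref{sec!setup}). Subtracting a negative curve $\Gamma$ with $M\cdot\Gamma<0$ does not change $h^0(M)$. Repeating this, we reach either a class which is negative on an ample divisor, with $h^0=0$, or a nef class, with $h^0=\chi$ by Kawamata--Viehweg vanishing.
\end{proof}

\section{Exceptional collections of line bundles}\label{sec!coll}

\subsection{Overview and definitions}

Put $N=12-K^2$. A \emph{toric system} is an $N$-periodic sequence $(U_i)$ in $\Lambda$ such that $U_1+\dots+U_N=K$, $U_i\cdot U_{i+1}=1$, and $U_i\cdot U_j=0$ for $j\not\equiv i,i\pm1$. Its \emph{arcs} are the sums
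\[U_{ij}=U_{i+1}+\dots+U_j,\qquad 0<j-i<N.\]
The complement $K-D$ of an arc $D$ is again an arc, and $D\cdot(K-D)=2$. Therefore
\begin{equation}\label{eqn!RR}
D^2=K\cdot D-2,\qquad\chi(D)=0,\qquad\chi(-D)=K\cdot D.
\end{equation}
Set $L_0=\Oh_X$ and $L_i=L_{i-1}(-U_i)$. Then $\Ext^k(L_j,L_i)=H^k(U_{ij})$ and $\Ext^k(L_i,L_j)=H^k(-U_{ij})$.

\begin{dfn}
A toric system is \emph{good} if neither $D$ nor $-D$ is effective for any arc $D$. We draw an \emph{arrow} $i\to j$ when $H^1(-U_{ij})\ne0$.
\end{dfn}

The arcs of a good system are acyclic, by Serre duality and \eqref{eqn!RR}. So \emph{a good system gives an exceptional collection $L_0,\dots,L_{N-1}$}. The condition on $-D$ is automatic when $D$ has positive degree. A nef and big arc carries no arrow, by Kawamata--Viehweg vanishing.

\subsection{The Kulikov surface}\label{sec!kulikov}

Here $n=3$ and $Y$ is the plane blown up in three non-collinear points, with the usual classes $h,e_1,e_2,e_3$; see \cite{Ku}, \cite[Section 3.2]{C}. There are nine ramification curves $E_i,T_i,F_i$, indexed by $i\in\ZZ/3$, with
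\[[E_i]=e_i,\qquad[T_i]=h-e_{i-1}-e_{i+1},\qquad[F_i]=h-e_i.\]
All we need to know about the monodromy is that it is the same for $E_i$ and $F_{i-1}$. For
\[Z=\textstyle\sum(a_iE_i+b_iF_{i-1}+c_iT_i)\]
put $w_i=a_i+2b_i$, $b=\sum b_i$ and $c=\sum c_i$. Then $t(Z)=(w_1,w_2,w_3)\bmod3$ is a twist, and
\begin{equation}\label{eqn!deg}
K\cdot Z=w_1+w_2+w_3+c,\qquad h\cdot[Z]=b+c.
\end{equation}
Call $Z$ a \emph{monomial} if its coefficients are nonnegative. The surface $Y$ is toric, and its boundary hexagon lies under $E_1,T_2,E_3,T_1,E_2,T_3$. Taking a basis of torus eigenvectors in each $H^0(M_S)$ of Lemma \ref{lem!push}, we see that \emph{$h^0(D)$ is at most the number of monomials with the class and twist of $D$}.

The divisor $F_{i-1}-T_{i+1}-E_i$ has class zero, and its twist is the $i$th basis vector. So we may choose $U_1,\dots,U_6$ whose classes are the successive sides of the hexagon, all with twist $(1,1,1)$. As $6\equiv0\bmod3$, we may take $U_6=K-U_1-\dots-U_5$.

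\begin{prop}
This toric system is good.
\end{prop}
\begin{proof}
An arc $D$ with $k$ terms has degree $k$ and twist $(k,k,k)$. Suppose a monomial $Z$ has its class and twist. For $k=1,2,5$, the sum $w_1+w_2+w_3$ is at least $3,6,6$ respectively, which exceeds $k$. For $k=4$ we get $Z=E_1+E_2+E_3+T_l$, so $h\cdot[Z]=1$, whereas $h\cdot[D]=2$. For $k=3$, the monomial is $3E_i$, or $E_i+F_{i-1}$, or a sum of three curves $T_l$. None of these has the class of $D$, which is $h$ or $2h-e_1-e_2-e_3$.
\end{proof}

\subsection{Beauville surfaces}\label{sec!beauville}

Here $Y=\PP^1\times\PP^1$, and the ramification curves $F_i$, $F_i'$ have classes $(1,0)$, $(0,1)$; see \cite{BC}. There are four of each kind if $n=3$, and three of each kind if $n=5$. The monodromies of each kind generate $G$ and sum to zero, and two monodromies of different kinds are independent. We choose $V$, $V'$ of classes $(1,0)$, $(0,1)$ below, and use the toric system
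\begin{equation}\label{eqn!beauville}
V',\quad V-V',\quad V',\quad K-V-V'.
\end{equation}
Neither of $\pm(V-V')$ is effective. So the system is good if $V$, $V'$ and $V\pm V'$ are acyclic.

\paragraph{The case $n=3$.}
Each kind of curve uses two of the four subgroups of order $3$, so its monodromies have the form $g,-g,g',-g'$. Take $V=2F_1-F_3$ and $V'=2F_1'-F_3'$. In a remainder of $V+mV'$, the coefficients of the $F_i$ satisfy $r_1+r_2\equiv r_3+r_4\equiv2$. Both sums therefore equal $2$. Every summand in Lemma \ref{lem!push} then has bidegree $(-1,*)$, so $V+mV'$ is acyclic for all $m$. The same holds for $V'+mV$, and the system is good.

\paragraph{The case $n=5$.}
Let $t$ be the quotient map of $\Lambda/5\Lambda$ by $\sum F_i$, $\sum F_i'$ and the vectors $\sum\chi(g_i)D_i$. Its target is a plane, in which $x_i=t(F_i)$ and $y_j=t(F_j')$ form two nondegenerate triangles with centroid $0$. No side of one is parallel to a side of the other, since otherwise a nonzero $\chi$ would kill a monodromy of each kind.

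Identify the plane with $\FF_{25}$ so that $\{x_i\}=\mu_3$. The nonzero squares form the group $\FF_5^*\mu_3$, and the sides $\pm\sqrt2\mu_3$ of the first triangle span the three nonsquare directions. The sides of the second triangle span the other three, so it is homothetic to $\sqrt2\mu_3$. Thus $\{y_j\}=\lambda\mu_3$ with $\lambda^2=\pm2$. Exchanging the rulings inverts $\lambda$, so we may assume $\lambda^2=2$. The two roots are conjugate, so this determines the cover, and the family consists of one surface.

Take $V=2\sum F_i-5F_1$ and $V'=2\sum F_i'-5F_1'$. Then every arc has twist zero. An effective arc of class $(a,b)$ has $a,b<5$, so Lemma \ref{lem!push} gives a vanishing sum of $a$ terms $x_i$ and $b$ terms $y_j$. A sum of one or two $x_i$ is a nonzero square, a sum of one or two $y_j$ is a nonsquare, and $-1$ is a square. This leaves only the arc of class $(1,3)$. A sum of three $y_j$ lies in $\{0\}\cup3\lambda\mu_3\cup\pm2\mu_3$, which does not meet $-\mu_3$. So the system is good.

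\section{Heights of exceptional collections}\label{sec!heights}

Fix a good toric system. Both parts of Theorem \ref{thm!main} are controlled by its arrows.

\subsection{The $A_\infty$-algebra}

\begin{lemma}\label{lem!rigid}
Suppose that, throughout the family, there is no path of three arrows within $\{0,\dots,N-1\}$, and the product of the $\Ext^1$-groups along any path of two arrows in this range is zero. Then Theorem \ref{thm!main}(1) holds.
\end{lemma}
\begin{proof}
The algebra $\bigoplus_{0\le i,j<N}\Ext^*(L_i,L_j)$ has a minimal, strictly unital $A_\infty$-structure whose category of perfect modules is $\eE$; see \cite{Ke}, \cite[Lemma 2.1]{Se}. Apart from the identities, it lives in degrees $1$ and $2$. On inputs of degrees $k_1,\dots,k_p$, the operation $m_p$ has output of degree $2+\sum(k_s-1)$, so it vanishes unless all $k_s=1$. By hypothesis it vanishes then too. Thus $\eE$ depends only on the dimensions of the $\Ext$-groups, and Lemma \ref{lem!const} applies.
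\end{proof}

\subsection{Height}\label{sec!height}

We recall Kuznetsov's results \cite[Section 3]{K}, noting that the left and right orthogonals of $\eE$ are equivalent by mutation. There is an exact sequence
\[\cdots\to\NHH^k\to\HH^k(X)\to\HH^k(\Ay)\to\NHH^{k+1}\to\cdots\]
and a spectral sequence converging to $\NHH^*$. Its first page is the sum of the spaces
\[\Ext^{k_0}(L_{a_0},L_{a_1})\otimes\dots\otimes\Ext^{k_p}(L_{a_p},L_{a_0+N}),\qquad0\le a_0<\dots<a_p<N,\]
placed in column $-p$ and total degree $3+\sum(k_s-1)$. The differentials are induced by the $A_\infty$-products of cyclically consecutive factors. In particular, $d_p$ maps column $-p$ to column $0$, and its component in $\Ext^*(L_{a_0},L_{a_0+N})=H^*(-K)$ is, up to sign, the Yoneda product if $p=1$ and the triple Massey product if $p=2$.

For a good system all $k_s\ge1$, and $H^*(-K)$ is concentrated in degree $2$. So the first page starts in total degree $3$. Its terms of that degree are the tensor products of the $\Ext^1$-groups along \emph{loops}, that is, paths of arrows $a_0\to\dots\to a_p\to a_0+N$. This proves:

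\begin{lemma}\label{lem!height}
If there are no loops, or more generally if no nonzero class supported on the loops survives in the spectral sequence, then Theorem \ref{thm!main}(2) holds.\qed
\end{lemma}

\subsection{Quasiphantoms on Kulikov and Beauville surfaces}

\begin{prop}\label{prop!noarrows}
The toric system on the Kulikov surface has no arrows.
\end{prop}
\begin{proof}
An arc $D$ with $k\ge3$ terms is nef and big. For $k=1,2$ we have $h^1(-D)=h^0(K+D)-k$ by \eqref{eqn!RR}. We use \eqref{eqn!deg} to count the monomials $Z$ of class $[K+D]$ and twist $(k,k,k)$.

If $k=1$, the degree is $7$. One possibility is $w=(1,1,1)$ and $c=4$, with $h\cdot[Z]=4$. The other is that $w$ is a permutation of $(4,1,1)$ and $c=1$, with $h\cdot[Z]\le3$. When $[D]=[T_j]$ we are in the first case, and $Z$ is unique because the classes $[T_i]$ are independent. When $[D]=e_j$ we are in the second case with $b=2$. Then $Z=2F_{i-1}+E_{i-1}+E_{i+1}+T_l$ has class $-K_Y+e_{i+1}-e_{i-1}+e_l$, which forces $i+1=j$ and $l=i-1$.

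If $k=2$, then $[D]=h-e_j$, the degree is $8$ and $h\cdot[Z]=4$. Hence $w=(2,2,2)$ and $b=c=2$, so $Z=2E_i+F_i+F_{i+1}+T_l+T_m$. Its class is correct when $e_j+e_l+e_m=2e_{i+1}+e_{i-1}$, which gives two monomials. In each case $h^0(K+D)\le k$.
\end{proof}

By Lemmas \ref{lem!rigid} and \ref{lem!height}, this proves Theorem \ref{thm!main} for Kulikov surfaces.

On a Beauville surface, every arc containing the last term of \eqref{eqn!beauville} is ample. So there are no loops, and (2) holds. Part (1) is empty for $n=5$. For $n=3$, we know that $V'-V$ is acyclic and $V+V'$ is ample, so by symmetry it suffices to show that $H^1(-V)=0$. The remainder $F_1+F_3$ of $-V$ gives the summand $\Oh_Y(-1,0)$. Every other remainder involves some $F_j'$, and gives a summand with both degrees negative. None of these summands has $H^1$.

\section{Burniat surfaces}\label{sec!burniat}

\subsection{The configurations}\label{sec!setup}

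We follow \cite[Section 1]{A}. Label the hexagon on the del Pezzo surface of degree $6$ cyclically by $A_0,C_3,B_0,A_3,C_0,B_3$. \emph{Rotation} means the substitution $A\to B\to C\to A$. Put $f_A=A_0+C_3\sim A_3+C_0$, and let $A_1,A_2$ be smooth members of $|f_A|$; they meet the hexagon in $B_0$ and $B_3$. Define $f_B,B_1,B_2$ and $f_C,C_1,C_2$ by rotation. The anticanonical class is $f_A+f_B+f_C$. The surface $Y$ is the blowup of the triple points $A_iB_jC_k$, which are as follows.
\[\begin{array}{c|c|c|c|c}
K^2=6&K^2=5&K^2=4\text{ nodal}&K^2=3&K^2=4\text{ non-nodal}\\\hline
\text{none}&P_c&P_b,P_c&P_a,P_b,P_c&P_1,P_2
\end{array}\]
Here $P_a=A_2B_1C_1$, $P_b=A_1B_2C_1$, $P_c=A_1B_1C_2$ and $P_i=A_iB_iC_i$. The exceptional curves are $e_a,e_b,e_c$ and $e_1,e_2$.

We have $n=2$. The branch curves are the twelve strict transforms, and the three letters correspond to the three nonzero monodromies. We use the same symbol for a branch curve and its reduced preimage. A remainder of $D$ is a set of branch curves: either the set of those with odd coefficient, or a set obtained from it by taking complements within two letters.

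The $(-2)$-curves of $Y$ are the branch curves through two triple points, and their reduced preimages are $(-2)$-curves on $X$. The lines are the classes of square $-1$ and degree $1$ which are nonnegative on the $(-2)$-curves.

\begin{lemma}\label{lem!arrow}
Suppose that $D$ is acyclic and $[D]$ is the class of a smooth rational curve $\Gamma$ with $\Gamma^2=-1$ or $0$. A remainder $S$ contributes one dimension to $H^1(-D)$ if $S\cdot\Gamma=\Gamma^2$, and nothing otherwise.
\end{lemma}
\begin{proof}
The summands of $\fie_*\Oh_X(-D)$ are the $M_S-\Gamma$, where $M_S$ is acyclic. So $H^1(M_S-\Gamma)=H^0(M_S|_\Gamma)$, and $M_S|_\Gamma$ has degree $(\Gamma^2-S\cdot\Gamma)/2\le0$.
\end{proof}

If $\Gamma$ is a line, the condition says that $S$ contains $\Gamma$ and no other curve meeting $\Gamma$. If $\Gamma^2=0$, it says that $S$ lies in fibres of the pencil $|\Gamma|$. In both cases $[S]\equiv\Gamma\bmod2$.

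\subsection{The tertiary Burniat surface}\label{sec!tertiary}

Let $K^2=3$. Define
\begin{equation}\label{eqn!U}
\begin{gathered}
U_1=B_1-A_2+C_0-B_0+A_3,\\
U_2=C_1+A_0-B_2,\qquad U_3=B_2-C_1+C_3-A_3,
\end{gathered}
\end{equation}
and let $U_{i+3}$ be the rotation of $U_i$. The classes of $U_1,\dots,U_9$ are
\[A_3-e_c,\ \ C_0-e_a,\ \ e_a,\ \ B_3-e_a,\ \ A_0-e_b,\ \ e_b,\ \ C_3-e_b,\ \ B_0-e_c,\ \ e_c.\]
The sum $U_1+\dots+U_9$ has class $-K_Y$ and odd coefficients, so this is a toric system.

Modulo the $(-2)$-curves $A_1,B_1,C_1$, the group $\Pic Y$ has a basis $u,v,w,\delta$. There are twelve lines, with the following images. The table also defines a twist with values in $\FF_2^3$, which we take to be zero on the $(-2)$-curves.
\[\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c}
\text{lines}&\text{images}&\text{twists}\\\hline
e_a,\ e_b,\ e_c&u,\ \ v,\ \ w&\\
B_0,\ C_0,\ A_0&u+\delta,\ \ v+\delta,\ \ w+\delta&010,\ 001,\ 100\\
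B_3,\ C_3,\ A_3&u-\delta,\ \ v-\delta,\ \ w-\delta&000,\ 000,\ 000\\
A_2,\ B_2,\ C_2&v+w-u,\ \ w+u-v,\ \ u+v-w&100,\ 010,\ 001
\end{array}\]
The \emph{type} of $D$ consists of its image and its twist. The types of $K,U_1,U_2,U_3$ are
\[(u+v+w;000),\qquad(-\delta;111),\qquad(v-u+\delta;110),\qquad(u;010).\]
A \emph{monomial} is now a sum of lines, written as a product, in which each of $e_a,e_b,e_c$ has even multiplicity. Its twist is the sum of the twists of its branch lines. An effective class on $Y$ is a sum of negative curves, so by Lemma \ref{lem!push} an effective $D$ has the type of a monomial.

\begin{prop}\label{prop!good}
The system \eqref{eqn!U} is good, and its arcs of degree $0$ carry no arrows.
\end{prop}
\begin{proof}
Either an arc or its complement has degree $0$ or $1$. Up to rotation, the arcs of degree $1$ are the $U_{ij}$ with $0\le i\le2<j\le5$. We rotate each into one of four forms $D$, and list the monomials having the image of $D$ or of $K-D$, with their twists.
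{\small\[\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|l}
\text{arcs}&\text{image}&\text{twists}&D&K-D\\\hline
U_{23},U_{14}&u&010,\ 110&\text{none}&A_0C_3\,(100),\ A_3C_0\,(001)\\
U_{03},U_{05}&u&110,\ 111&\text{none}&\text{the same}\\
U_{15},U_{13}&u+\delta&000,\ 001&B_0\,(010)&A_2B_3\,(100)\\
U_{24},U_{04}&u-\delta&101,\ 001&B_3\,(000)&A_2B_0\,(110)\\
U_{25}&v+w-u&101&A_2\,(100)&e_a^2\,(000),\ B_0B_3\,(010),\ B_2C_2\,(011)
\end{array}\]}%
The arcs of degree $0$ are the rotations of $U_{01},U_{02},U_{12}$. Their images are nonzero, so neither they nor their negatives are effective. The monomials for $K-D$ are as follows.
{\small\[\renewcommand{\arraystretch}{1.2}
\begin{array}{r|c|l}
D&\text{type of }K-D&\text{monomials with this image}\\\hline
U_{01}&(u+v+w+\delta;111)&A_0B_0C_3\,(110)\text{ and its rotations}\\
-U_{01}&(u+v+w-\delta;111)&A_0B_3C_3\,(100)\text{ and its rotations}\\
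U_{02}&(2u+w;001)&B_2B_0C_3\,(000),\ B_2B_3C_0\,(011)\\
-U_{02}&(2v+w;001)&A_2B_0C_3\,(110),\ A_2B_3C_0\,(101)\\
U_{12}&(2u+w-\delta;110)&A_3e_a^2\,(000),\ A_3B_2C_2\,(011),\ A_3B_0B_3\,(010),\ A_0B_3^2\,(100)\\
-U_{12}&(2v+w+\delta;110)&A_0e_b^2\,(100),\ A_0A_2C_2\,(001),\ A_0C_0C_3\,(101),\ A_3C_0^2\,(000)
\end{array}\]}%
To see that the lists are complete, note that the number of hexagon lines in a monomial has the parity of the coefficient of $\delta$. The other lines contribute $0$ or $u+v+w$ modulo $2$, according as their number is even or odd.

In no row does a monomial have the required twist. So the system is good, and $h^1(-D)=h^0(K+D)=0$ for each arc $D$ of degree $0$.
\end{proof}

\begin{lemma}\label{lem!paths}
The only possible loop is $2\to5\to8\to11$, and its $\Ext^1$-groups have dimension at most one. There are no arrows $2\to8$ or $5\to11$. The only possible path of more than one arrow within $\{0,\dots,8\}$ is $2\to5\to8$.
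\end{lemma}
\begin{proof}
Let $D$ be an arc of degree $1$ or $2$, and let $R$ be a $(-2)$-curve. The Hodge index theorem gives $|D\cdot R|\le1$. If $D\cdot R=-1$, replace $D$ by $D-R$. This preserves the square and the type. It also preserves $H^*(D)$ and $H^*(-D)$, because $\Oh_R(-1)$ is acyclic. The class stays effective on $Y$ by Riemann--Roch, so the process stops. It stops at a line or a pencil of conics, and Lemma \ref{lem!arrow} applies.

We go through the first table in the last proof. The line $e_a$ is not a branch curve, so image $u$ gives no arrow. Let $\Gamma=B_0$ or $B_3$. The branch lines disjoint from $\Gamma$ are $B_2$, $C_2$ and three hexagon lines with images $u+\delta$, $v+\delta$, $w+\delta$ modulo $2$. The only relation between them modulo $2$ is $B_2+C_2\equiv0$. So an arrow requires $t(D)-t(\Gamma)\in\{000,011\}$, which holds only for $U_{13}$. For $U_{25}$ at most one remainder contributes, since its line meets curves of both other letters. Thus the only possible arrows of degree $1$ are $1\to3$, $2\to5$ and their translates by multiples of $3$.

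After rotation, the complements of these arcs have types $(v+w-\delta;001)$ and $(2u;101)$. The lines in fibres of the two pencils are those appearing in
\[v+w-\delta=A_2+B_3=A_3+e_b=C_3+e_c,\qquad2u=2e_a=B_0+B_3=B_2+C_2.\]
Their twists have third coordinate zero in the first case, and first coordinate zero in the second. So these complements carry no arrows. The lemma follows, because a loop has total degree $3$, a path within $\{0,\dots,8\}$ has total degree at most $2$, and every arrow has positive degree.
\end{proof}

\begin{lemma}\label{lem!massey}
Along $2\to5\to8\to11$, products of consecutive $\Ext^1$-classes vanish, and the triple Massey product does not.
\end{lemma}
\begin{proof}
For disjoint nonzero effective divisors $P,Q$ with equations $s_P,s_Q$, let $(P|Q)\in H^1(-P-Q)$ be the class of the Koszul extension
\[0\to\Oh(-P-Q)\to\Oh(-P)\oplus\Oh(-Q)\to\Oh\to0.\]
It is nonzero, is represented by the \v Cech cocycle $1/s_Ps_Q$, and is killed by $s_P$ and by $s_Q$.

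On $Y$, put $R=A_1+B_1+C_1$ and $Z_a=e_a+B_1+C_1$, and define $Z_b,Z_c$ by rotation. The arc $U_{25}$ has class $B_2$ and a remainder $B_2+A_0+A_3+R$, where $A_0+A_3+R\sim2Z_c$. The corresponding summand of $\fie_*\Oh_X(-U_{25})$ is $\Oh_Y(-B_2-Z_c)$. So the three $\Ext^1$-groups are spanned by
\[\xi_1=(B_2|Z_c),\qquad\xi_2=(C_2|Z_a),\qquad\xi_3=(A_2|Z_b).\]
Now $\xi_1=s_{Z_a}\zeta$ and $\xi_3=s_{C_2}\eta$, where
\[\zeta=(B_2|Z_c+Z_a),\qquad\eta=(A_2+C_2|Z_b).\]
Hence $\xi_1\xi_2=\xi_2\xi_3=0$, and $\xi_3\xi_1=0$ by rotation. Moreover, $(\eta,0)$ lifts $\xi_3$ to the middle term of the extension $\xi_2$, and $(\zeta,0)$ extends $\xi_1$ over it. So $\pm\zeta\eta$ is a value of the Massey product on $Y$.

The three remainders add up to $\sum D_i+\fie^*R$. By Lemma \ref{lem!push}, the Massey product on $X$ is therefore $\pm s_R\zeta\eta$, in the summand $H^2(Y,2K_Y)$ of $H^2(X,-K)$. It has no indeterminacy, by Lemma \ref{lem!paths}.

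Up to a unit, multiplication by $\zeta$ is restriction to the line $B_2$ followed by the connecting map $H^1(B_2,\Oh(-3))\to H^2(Y,2K_Y)$. This map is injective, being dual to the surjection $H^0(Y,-K_Y)\to H^0(B_2,\Oh(1))$. Finally, $s_R\eta$ restricts to a nonzero Koszul class on $B_2$, because $B_2$ misses $R$ and meets both $A_2+C_2$ and $Z_b$.
\end{proof}

Lemma \ref{lem!rigid} now gives (1). There are no loops with two arrows, so nothing in column $0$ is hit by $d_1$. Thus $d_2$ is injective on the one-dimensional space of the loop, and Lemma \ref{lem!height} gives (2). This proves Theorem \ref{thm!main} for $K^2=3$.

\subsection{The nodal surface with $K^2=4$, and $K^2=5,6$}

Contract $e_a$ by $\epsilon\colon Y\to Y'$, and move $A_2$ to a general member of its pencil. This gives a nodal Burniat configuration with $K^2=4$, and a cover $X'\to Y'$. Keep the formulas \eqref{eqn!U}, but merge $U_2$ and $U_3$ into one term; that is, delete the vertices $\equiv2\bmod9$. The list of classes shows that this is a toric system on $X'$.

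Each of its arcs $D$ is also an arc on $X$, with $[D]\cdot e_a\in\{0,1\}$. A summand $M$ of $\fie_*\Oh_X(\pm D)$ satisfies
\[2M\cdot e_a=\pm[D]\cdot e_a-S\cdot e_a\le1.\]
So $M=\epsilon^*M'+je_a$ with $j\ge0$, where $M'$ is the summand on $Y'$ with the same remainder. Then $\epsilon_*\Oh_Y(M)=\Oh_{Y'}(M')$, and the Leray spectral sequence gives
\[h^0(X',\pm D)=h^0(X,\pm D),\qquad h^1(X',\pm D)\le h^1(X,\pm D).\]
The new system is therefore good, and its arrows are among the old ones. By Lemma \ref{lem!const}, this holds throughout the family. Since the vertex $2$ is gone, Lemma \ref{lem!paths} leaves no loops, and no path of two arrows within the collection. So Lemmas \ref{lem!rigid} and \ref{lem!height} apply.

Repeating the step with $e_b$, $B_2$ and the vertex $5$ proves the theorem for $K^2=5$. Repeating it once more with $e_c$, $C_2$ and the vertex $8$ proves it for $K^2=6$.

\subsection{The non-nodal surface with $K^2=4$}

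Here $-K_Y$ is ample and all branch curves are lines. Split them into two halves, with subscripts $\{0,1\}$ and $\{2,3\}$. Call $D$ \emph{balanced} if, in each half, the coefficient sums of the three letters have the same parity. The balanced divisors form the kernel of a twist with values in $(\FF_2^3/\langle111\rangle)^2$. The divisors $A_1+B_0-B_1-C_0$, $A_2+B_3-B_2-C_3$ and their rotations have class zero, and their twists span. So every class has a balanced lift, and there is a balanced toric system $U_1,\dots,U_8$ with classes
\[e_1-e_2,\quad e_2,\quad A_1-e_2,\quad B_0,\quad B_3-B_0,\quad C_0,\quad A_0-C_0=f_B-f_C,\quad C_1.\]

\begin{prop}
This system is good. Modulo $8$, its only possible arrows are $6\to7$, and $i\to j$, $j\to i+8$ with $i\in\{0,1\}$, $j\in\{4,5\}$.
\end{prop}
\begin{proof}
The arcs of degree $0$ are the $U_i$ with $i$ odd. Their classes are nonzero, so $\pm U_i$ is not effective. Let $D$ be any other arc, or $K+U_i$ with $i$ odd. It has degree $k\le4$ and square $k-2$.

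Suppose $D$ is effective. By Lemma \ref{lem!push}, its class is a sum of doubled lines, \emph{couples} (the two curves of one letter in one half) and \emph{triples} (one curve of each letter, all in one half). Each of these has negative square, so $k=4$, $D=K\pm U_i$, and there are two summands of degree $2$. They are not both doubled lines, since $D^2=2$. A couple has intersection $1$ with $e_1+e_2$, while $[D]\cdot(e_1+e_2)$ is even. So both summands are couples, and they have intersection $3$. Up to rotation their sum is $A_0+A_1+B_2+B_3$ or $A_2+A_3+B_0+B_1$, of class $-K_Y+f_B-f_C$. Among the $K\pm U_i$, only $K+U_7$ has such a class. So the system is good, and $6\to7$ is the only possible arrow of degree $0$.

Arcs of degree at least $3$ are nef and big, since a line has intersection at most $1$ with any line or $(-2)$-class. In degrees $1$ and $2$, suppose that a remainder $S$ contributes in Lemma \ref{lem!arrow}.

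In degree $1$, the line $\Gamma$ is a branch curve. By rotation and the symmetry $i\mapsto3-i$ of subscripts, we may assume $\Gamma=A_1$ or $B_0$. Its neighbours in the branch locus are $B_0,B_2,B_3,C_2$ or $A_1,A_2,A_3,C_3$ respectively. As $S$ is balanced, it contains neither $C_2$ nor $C_3$, and exactly one of $A_0,B_1$. Then $S\cdot C_3$, respectively $S\cdot C_2$, is odd. This contradicts $[S]\equiv\Gamma\bmod2$.

In degree $2$, the same congruence shows that $S$ is a union of an odd number of whole singular fibres. This number is not $1$, since the arc is not effective. The arcs between $\{2,3\}$ and $\{6,7\}$, and their complements, have classes $f_B$, $f_C$, $-K_Y-f_B$, $-K_Y-f_C$. Each of these pencils has only two fibres in the branch locus. The remaining arcs of degree $2$ are those in the statement.
\end{proof}

No two arrows are composable within $\{0,\dots,7\}$, so Lemma \ref{lem!rigid} gives (1).

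For (2), consider a loop $i\to j\to i+8$. Its arcs have classes $q=A_k+B_l$ and $q'=A_{3-k}+B_{3-l}$, where $k\in\{1,2\}$ and $l\in\{0,3\}$. The fibres of $|q|$ in the branch locus are $A_k+B_l$ and its two rotations, and similarly for $q'$. So the two $\Ext^1$-groups are the one-dimensional spaces $H^1(Y,-2q)$ and $H^1(Y,-2q')$, and their remainders add up to $\sum D_i$.

Their product is thus the pullback of a generator of $H^2(\Oh(-2,-2))$ under the double cover $Y\to\PP^1\times\PP^1$ defined by $q$ and $q'$. It is a nonzero element of the summand
\[H^2(Y,2K_Y)=H^0(Y,-K_Y)^*\]
of $H^2(X,-K)$. Since $H^1(Y,-q)=0$, its kernel is the hyperplane $H^0(q)\cdot H^0(q')$. This hyperplane determines the double cover, and hence the pair $\{q,q'\}$. For fixed $i$, the two values of $j$ give different pairs, so the two products are linearly independent. Therefore $d_1$ is injective on the sum of all the loops, and Lemma \ref{lem!height} gives (2). This completes the proof of Theorem \ref{thm!main}.\qed

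\end{document}
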